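\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unavoidable collections of balls: a short proof]
{Unavoidable collections of balls for isotropic L\'evy processes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mimica and Vondra\v{c}ek found a series test which decides, under a separation
condition, whether an isotropic unimodal L\'evy process with weak lower scaling
is certain to hit a union of disjoint balls. We give a short, self-contained
proof of this test and of its version for regularly located balls. The main step
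compares the maximum of one explicit Green potential with its value at the
starting point. No decomposition into annuli, capacity theory or Wiener test is
needed.
\end{abstract}

\subjclass[2020]{Primary 60J45, 60G51; Secondary 31B15}
\keywords{Isotropic L\'evy process, Green function, unavoidable set}

\maketitle

\section{Introduction}

Consider pairwise disjoint closed balls $B_n=\overline{B}(x_n,r_n)$, $n\ge 1$,
in $\R^d$, $d\ge 3$, whose union $A$ does not contain the origin. For a Markov
process $X=(X_t,\P_x)$ and a set $F$ write $T_F=\inf\{t>0: X_t\in F\}$. The set
$A$ is \emph{unavoidable} if $\P_0(T_A<\infty)=1$, and \emph{avoidable}
otherwise. One would like to tell the two cases apart by looking at the centers
and the radii.

For Brownian motion this was done by Carroll and Ortega-Cerd\`a \cite{COC} and,
under the weaker separation condition below, by Gardiner and Ghergu \cite{GG}.

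\medskip\noindent
{\bf Theorem A.} \emph{Let $|x_n|\to\infty$. For Brownian motion, divergence of
$\sum_n (r_n/|x_n|)^{d-2}$ is necessary for $A$ to be unavoidable. It is also
sufficient when $|x_m-x_n|^d\ge \kappa\, r_n^{d-2}|x_n|^2$ for some $\kappa>0$
and all $m\ne n$.}
\medskip

Following \cite{COC}, we call the balls \emph{regularly located} if there are
$\epsilon,R>0$ and a decreasing function $\phi:(0,\infty)\to(0,\infty)$ such that
\begin{itemize}
\item[(i)] distinct centers are more than $2\epsilon$ apart;
\item[(ii)] every point of $\R^d$ is at distance less than $R$ from some center;
\item[(iii)] $r_n=\phi(|x_n|)$ for all $n$.
\end{itemize}
For such balls \cite[Theorem 2]{COC} gives a complete answer.

\medskip\noindent
{\bf Theorem B.} \emph{For Brownian motion, a union of regularly located balls
is avoidable exactly when $\int_1^\infty r\phi(r)^{d-2}\,dr<\infty$.}
\medskip

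Mimica and Vondra\v{c}ek \cite{MV} extended both theorems to a class of L\'evy
processes, and our purpose is to give a simpler proof of their results. From now
on $X$ is an \emph{isotropic unimodal} L\'evy process in $\R^d$: under $\P_0$,
each $X_t$, $t>0$, has a radial decreasing density $p_t$. The characteristic
exponent $\psi$, given by $\E_0e^{i\langle\xi,X_t\rangle}=e^{-t\psi(\xi)}$, is
real and radial. We assume the \emph{weak lower scaling condition}: for some
$C_L,\alpha>0$,
\begin{equation}\label{e:wlsc}
\psi(\lambda\xi)\ge C_L\lambda^{\alpha}\psi(\xi),\qquad \lambda\ge 1,\ \xi\in\R^d .
\end{equation}
Brownian motion and the isotropic stable processes are examples. The Green
function $G(x)=\int_0^\infty p_t(x)\,dt$ is radial and decreasing. We write
$G(r)$ and $\psi(r)$ for the values on the sphere of radius $r$. The next two
statements are Theorems 1.1 and 1.2 of \cite{MV}.

\begin{Thm}\label{t:1}
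Let $X$ be an isotropic unimodal L\'evy process in $\R^d$, $d\ge3$, satisfying
\eqref{e:wlsc}.
\begin{itemize}
\item[(a)] If $A$ is closed and unavoidable, then
\begin{equation}\label{e:series}
\sum_{n\ge1}\frac{G(x_n)}{G(r_n)}=\infty .
\end{equation}
\item[(b)] If \eqref{e:series} holds and
\begin{equation}\label{e:sep}
\inf_{m\ne n}|x_m-x_n|^d\,\psi(|x_n|^{-1})\,G(r_n)>0 ,
\end{equation}
then $A$ is unavoidable.
\end{itemize}
\end{Thm}

\begin{Thm}\label{t:2}
Let $X$ be as in Theorem \ref{t:1}. A union of regularly located balls is
avoidable if and only if
\begin{equation}\label{e:integral}
\int_1^\infty\frac{r^{d-1}G(r)}{G(\phi(r))}\,dr<\infty .
\end{equation}
\end{Thm}

The set $A$ is closed whenever the collection is \emph{locally finite}, that is,
each bounded set meets only finitely many balls. Closedness is not listed among
the hypotheses in \cite{MV}, but it is used in the proof of
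\cite[Proposition 3.1]{MV}, and part (a) is false without it
(Remark \ref{r:closed}). Part (b) needs no such assumption.

The earlier proofs of Theorem \ref{t:1}(b) cut the space into annuli, estimate
the probability of hitting the balls in one annulus, and then put the annuli
together. In \cite{MV} this involves rescaled processes, a bound on long jumps
and a recursion for escape probabilities. Hansen \cite{H1} gave a shorter proof,
for a larger class of processes, by means of a zero--one law. It is the simplest
proof that we know of. It still works with equilibrium measures and the minimum
principle on a balayage space, splits the balls into several families of widely
spaced shells, and adds up the shells by a stopping time argument. In \cite{H2}
the result is derived from a Liouville theorem and a Wiener test. All three
papers need a further hitting estimate to obtain Theorem \ref{t:2}.

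We treat all the balls at once. Put
\begin{equation}\label{e:weights}
\delta_n=\min\Big\{|x_n|,\ \inf_{m\ne n}|x_m-x_n|\Big\},\qquad
a_n=\min\Big\{\frac{G(x_n)}{G(r_n)},\ \frac{\delta_n^{\,d}}{|x_n|^d}\Big\},
\end{equation}
and spread the mass $a_n/G(x_n)$ uniformly over $B_n$. The potential of finitely
many of these masses is of order $S=\sum a_n$ at the origin. We show that it is
at most a constant times $1+S$ everywhere. The ratio of the two quantities is a
lower bound for the hitting probability, and this leads to the following form of
the test.

\begin{Thm}\label{t:3}
Let $X$ be as in Theorem \ref{t:1}. If $\sum_n a_n=\infty$, then $A$ is
unavoidable.
\end{Thm}

This is only formally stronger than Theorem \ref{t:1}(b), to which it can be
reduced by shrinking the balls. Its advantage is that both Theorem \ref{t:1}(b)
and the hard half of Theorem \ref{t:2} follow from it in a few lines.

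Several ingredients are not new. Bounding a sum of potentials on the balls of one
annulus is the method of \cite{COC}. Moving mass to larger disjoint balls is the
idea of Aikawa and Borichev \cite{AB}, and it is used in \cite{GG,MV,H1,H2}. The
zero--one law was brought to this problem in \cite{HN,H1}. Distant mass is
compared with its potential at a reference point in the proof of the Wiener test
in \cite{H2}. Estimating a hitting probability on all scales simultaneously, with
weights normalized by the Green function, is in the spirit of the Martin capacity
of Benjamini, Pemantle and Peres \cite{BPP}. What we add is the single estimate
in Proposition \ref{p:key}, with the truncated weights \eqref{e:weights}. We also
give an argument for part (a) that needs neither the continuity of harmonic
functions nor a distinction between processes with and without jumps.

Section \ref{s:prelim} contains the basic estimates, with proofs.
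Theorems \ref{t:1} and \ref{t:3} are proved in Section \ref{s:proof1}, and
Theorem \ref{t:2} in Section \ref{s:proof2}.

The letters $c$ and $C$ stand for positive constants whose values may change at
each occurrence. Unless we say otherwise they depend only on $d$, $\alpha$ and
$C_L$. We write $f\asymp g$ for $cg\le f\le Cg$, and $|E|$ for the Lebesgue
measure of $E$. The balls $B(x,r)$ are open, and ``decreasing'' is meant in the
weak sense.

\section{Preliminary Results}\label{s:prelim}

The first lemma is due to Grzywny \cite[Theorem 3]{G} and is also an input to
\cite{MV,H1}. To keep the paper self-contained we include a condensed version of
his proof.

\begin{Lem}\label{l:green}
We have $G(r)\to\infty$ as $r\to0$, and for all $r>0$,
\begin{equation}\label{e:green}
r^dG(r)\asymp\int_{B(0,r)}G(x)\,dx\asymp\frac1{\psi(1/r)},\qquad
G(r)\le CG(2r).
\end{equation}
\end{Lem}

\begin{proof}
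Since $X_1$ has a density, $\psi>0$ off the origin. Let $\Phi(r)=1/\psi(1/r)$.
The L\'evy--Khintchine formula and the inequality $1-\cos kt\le k^2(1-\cos t)$
give $\psi(k\xi)\le k^2\psi(\xi)$ for $k\in\N$. For $\lambda\ge1$ and
$k=\lceil\lambda\rceil$, condition \eqref{e:wlsc} then yields
$\psi(\lambda\xi)\le C\psi(k\xi)\le C\lambda^2\psi(\xi)$. Thus
\begin{equation}\label{e:phi}
c\lambda^\alpha\Phi(r)\le\Phi(\lambda r)\le C\lambda^2\Phi(r),\qquad
\lambda\ge1,\ r>0 .
\end{equation}
Let $Z$ be a standard Gaussian vector in $\R^d$. From
$e^{-|x|^2/(2r^2)}=\E e^{i\langle x,Z/r\rangle}$ we get
\[
L(r):=\int e^{-|x|^2/(2r^2)}G(x)\,dx=\int_0^\infty\E e^{-t\psi(Z/r)}\,dt
=\E\,\Phi(r/|Z|)\asymp\Phi(r),
\]
where the last step uses \eqref{e:phi} and $\E|Z|^{-2}<\infty$. As $G$ is
decreasing,
\[
cr^dG(r)\le\int_{B(0,r)}G(x)\,dx\le e^{1/2}L(r)\le C\Phi(r).
\]
Splitting the integral $L(\lambda r)$, $\lambda\ge1$, at $|x|=r$ now gives
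\[
c\lambda^\alpha\Phi(r)\le L(\lambda r)\le C\Phi(r)+C(\lambda r)^dG(r).
\]
Taking for $\lambda$ a large constant, we find $\Phi(r)\le Cr^dG(r)$. This proves
the two comparisons in \eqref{e:green}. Together with \eqref{e:phi} they give
$G(r)\le CG(2r)$, and also $G(r)\ge c\,\Phi(1)r^{2-d}$ for $r\le1$.
\end{proof}

We call the last inequality in \eqref{e:green} \emph{doubling}. A L\'evy process
that spends finite expected time in every ball satisfies $|X_t|\to\infty$ almost
surely \cite[Theorem 35.4]{S}, and by the lemma this applies to $X$.

For a bounded Borel function $f\ge0$ with bounded support, let
\[
Gf(x)=\int G(y-x)f(y)\,dy=\E_x\int_0^\infty f(X_t)\,dt .
\]
The next lemma is the usual first entrance decomposition.

\begin{Lem}\label{l:entrance}
Let $F$ be a nonempty closed set, and suppose that $\int_0^{T_F}f(X_t)\,dt=0$
holds $\P_x$-almost surely, as it does when $f$ vanishes outside $F$. Then
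\[
\P_x(T_F<\infty)\,\inf_F Gf\ \le\ Gf(x)\ \le\ \P_x(T_F<\infty)\,\sup_F Gf .
\]
\end{Lem}

\begin{proof}
By the strong Markov property, $Gf(x)=\E_x[Gf(X_{T_F});T_F<\infty]$. By right
continuity, $X_{T_F}\in F$ when $T_F<\infty$.
\end{proof}

The following estimates for one ball are also standard; compare
\cite[Lemma 2.5]{MV}.

\begin{Lem}\label{l:ball}
Let $B=\overline{B}(z,r)$ and $e_B=\1_B/|B|$. For all $x\in\R^d$,
\[
Ge_B(x)\asymp G(r+|x-z|),\qquad
\P_x(T_B<\infty)\asymp\frac{G(r+|x-z|)}{G(r)} .
\]
\end{Lem}

\begin{proof}
Put $s=r+|x-z|$. All points of $B$ are within distance $s$ of $x$, so
$Ge_B(x)\ge G(s)$. If $s\ge4r$, they are at distance at least $s-2r\ge s/2$ from
$x$, so $Ge_B(x)\le G(s/2)\le CG(s)$. If $s<4r$, then \eqref{e:green} gives
$Ge_B(x)\le Cs^{-d}\int_{B(0,s)}G\le CG(s)$. This proves the first estimate. In
particular $Ge_B\asymp G(r)$ on $B$, and the second estimate follows from
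Lemma \ref{l:entrance}.
\end{proof}

\section{Proof of Theorem \ref{t:1}}\label{s:proof1}

Let $h(x)=\P_x(T_A=\infty)$. By the Markov property,
\begin{equation}\label{e:markov}
h(x)=\E_x[h(X_t);\,t<T_A],\qquad t>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:1}(a)]
The open set $D=\R^d\setminus A$ is connected. For a locally finite collection
one simply follows a segment and goes around the finitely many balls that it
meets; for the general case see Remark \ref{r:closed}. Let
$N=\{x\in D:h(x)=0\}$. By assumption $0\in N$.

We claim that $h=0$ almost everywhere near each point $z\in D\cap\overline N$.
Let $s=\operatorname{dist}(z,A)$, and choose $\eta<s/2$ so small that
$G(2\eta)>G(s/2)$. Put $E=B(z,\eta)\cap\{h>0\}$ and pick $x\in N\cap B(z,\eta)$.
By \eqref{e:markov}, $\P_x(X_t\in E,\ t<T_A)=0$ for all $t>0$. So the process
started at $x$ spends no time in $E$ before $T_A$, and Lemma \ref{l:entrance}
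gives
\[
G(2\eta)|E|\le G\1_E(x)\le\sup_A G\1_E\le G(s/2)|E| .
\]
Hence $|E|=0$, which proves the claim.

The claim shows that $D\cap\overline N$ is open, so it equals $D$. By the claim
again, $h=0$ almost everywhere in $D$. Since $h$ also vanishes in the interior of
each ball, $h=0$ almost everywhere in $\R^d$, and so $\E_0h(X_k)=0$ for all
$k\in\N$. Thus $X$ almost surely visits $A$ at arbitrarily large times. As
$|X_t|\to\infty$, it hits infinitely many balls. By the Borel--Cantelli lemma and
Lemma \ref{l:ball},
\[
\infty=\sum_n\P_0(T_{B_n}<\infty)\le C\sum_n\frac{G(x_n)}{G(r_n)} .\qedhere
\]
\end{proof}

We turn to part (b). Recall $\delta_n$ and $a_n$ from \eqref{e:weights}. We have
$r_n\le\delta_n\le|x_n|$, and the balls $U_n=B(x_n,\delta_n/2)$ are pairwise
disjoint. The following estimate is the core of the paper.

\begin{Prop}\label{p:key}
There is $c_0=c_0(d,\alpha,C_L)\in(0,1)$ with the following property. If
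$I\subset\N$ is finite, $S:=\sum_{n\in I}a_n\ge1$ and $F=\bigcup_{n\in I}B_n$,
then
\[
\P_x(T_F<\infty)\ge c_0\qquad\text{whenever }\ |x|\le\min_{n\in I}|x_n| .
\]
\end{Prop}

\begin{proof}
Let $f=\sum_{n\in I}a_ne_{B_n}/G(x_n)$. By Lemma \ref{l:ball},
\[
Gf\asymp\sum_{n\in I}u_n,\qquad\text{where}\quad
u_n(y)=a_n\,\frac{G(r_n+|y-x_n|)}{G(x_n)} .
\]
Since $r_n+|x-x_n|\le3|x_n|$, doubling gives $Gf(x)\ge cS$. By
Lemma \ref{l:entrance} it is enough to show that $\sum_{n\in I}u_n(y)\le CS$ for
every $y\in\R^d$. Fix $y$ and sort the indices by the distance from $y$ to $x_n$.

\emph{Case 1:} $|y-x_n|\ge|x_n|/2$. Doubling gives $u_n(y)\le Ca_n$. These
indices contribute at most $CS$.

\emph{Case 2:} $|y-x_n|<\delta_n/2$. Then $y\in U_n$, so there is at most one
such index. It contributes $u_n(y)\le a_nG(r_n)/G(x_n)\le1$.

\emph{Case 3:} $\delta_n/2\le|y-x_n|<|x_n|/2$. Here $\frac23|y|<|x_n|<2|y|$, so
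$|x_n|^dG(x_n)\ge c|y|^dG(y)$. Every $z\in U_n$ satisfies
\[
|z-y|<2|y-x_n|<2|y| .
\]
Hence $U_n\subset B(y,2|y|)$, and $G(y-x_n)\le CG(z-y)$ for $z\in U_n$. Using
$a_n\le\delta_n^d/|x_n|^d$ we obtain
\[
u_n(y)\le\frac{\delta_n^d\,G(y-x_n)}{|x_n|^dG(x_n)}
\le\frac{C}{|y|^dG(y)}\int_{U_n}G(z-y)\,dz .
\]
The $U_n$ are disjoint, so by \eqref{e:green} these indices contribute at most
\[
\frac{C}{|y|^dG(y)}\int_{B(y,2|y|)}G(z-y)\,dz\le C .
\]

The total is at most $CS+1+C$, and $S\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Suppose first that $\sum_{|x_n|\ge\rho}a_n=\infty$ for every $\rho$. This is
automatic for a locally finite collection. Proposition \ref{p:key} then applies
at every point $x$, so $h\le1-c_0$ on $\R^d$. By \eqref{e:markov},
\[
h(0)\le(1-c_0)\,\P_0(T_A>t)\longrightarrow(1-c_0)\,h(0)\qquad\text{as }t\to\infty .
\]
Hence $h(0)=0$.

Otherwise $\sum_{|x_n|<\rho}a_n=\infty$ for some $\rho$, and we show that $A$ is
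hit immediately. The $U_n$ with $|x_n|<\rho$ are disjoint subsets of
$B(0,3\rho/2)$, so $\sum_{\eta\le|x_n|<\rho}a_n\le(3\rho/\eta)^d$ for
$0<\eta<\rho$. Therefore $\sum_{|x_n|<\eta}a_n=\infty$. By
Proposition \ref{p:key}, the process started at $0$ hits
$A\cap\overline{B}(0,2\eta)$ with probability at least $c_0$. For fixed $t>0$,
Lemma \ref{l:ball} bounds the probability of a visit to $\overline{B}(0,2\eta)$
after time $t$ by $\E_0\min\{1,CG(X_t)/G(2\eta)\}$, which tends to $0$ with
$\eta$. Thus $\P_0(T_A\le t)\ge c_0$ for all $t>0$, and Blumenthal's zero--one
law gives $\P_0(T_A=0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}(b)]
By \eqref{e:sep} and \eqref{e:green} there is $\kappa\in(0,1)$ such that
\[
\frac{|x_m-x_n|^d}{|x_n|^d}\ge\kappa\,\frac{G(x_n)}{G(r_n)},\qquad m\ne n .
\]
Since $G(x_n)\le G(r_n)$, it follows that $a_n\ge\kappa\,G(x_n)/G(r_n)$. So
\eqref{e:series} implies $\sum_na_n=\infty$, and Theorem \ref{t:3} applies.
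\end{proof}

\begin{Rem}\label{r:closed}
We add two comments on collections that are not locally finite.

(1) If $A$ is closed, then $\R^d\setminus A$ is still connected. By
Sierpi\'nski's theorem, a continuum has no countable partition into two or more
nonempty closed sets \cite[Theorem 6.1.27]{E}. So the components of the compact
subset $A\cup\{\infty\}$ of the sphere $\R^d\cup\{\infty\}$ are the balls and
$\{\infty\}$. None of them separates the sphere. By the Phragm\'en--Brouwer
property, a compact subset of a sphere of dimension at least two separates two
points only if one of its components does \cite[Chapter II]{Wi}.

(2) Theorem \ref{t:1}(a) can fail if $A$ is not closed. Remove from an open unit
cube the concentric closed ball of radius $1/4$, and let $\ell_i$ be the side
lengths of the Whitney cubes of what remains. Then $\sum\ell_i^d<1$, and
$\sum\ell_i^s<\infty$ for $s>d-1$. Hence $\sum\ell_i^{d-\beta}<1$ for some
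$\beta\in(0,1)$. Repeating the construction in every Whitney cube, and so on,
gives disjoint closed balls which cover almost all of the unit cube and satisfy
$\sum r_n^{d-\beta}<\infty$. Do this in each unit cube of a tiling of the shell
$\{1\le|x|_\infty\le3\}$.

Let $X$ be the pure jump process with L\'evy density
$|y|^{-d-\beta}\1_{\{|y|\le1\}}$. It is isotropic unimodal by \cite{Wa}, and
$\psi(\xi)\asymp\min\{|\xi|^2,|\xi|^\beta\}$. So \eqref{e:wlsc} holds,
$1/G(r)\asymp r^{d-\beta}$ for $r\le1$, and the series in \eqref{e:series}
converges. But $X$ tends to infinity with jumps of length at most $1$. It must
therefore enter the interior of the shell and spend positive time there. Almost
surely it spends no time in a given null set, so it hits $A$.
\end{Rem}

\section{Proof of Theorem \ref{t:2}}\label{s:proof2}

In this section constants may depend on the collection of balls. By (i), each
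bounded set contains finitely many centers, so we may assume that
$0<|x_1|\le|x_2|\le\cdots$. The balls $B(x_k,\epsilon)$, $k\le n$, are disjoint
and lie in $B(0,|x_n|+\epsilon)$. By (ii), the balls $B(x_k,R)$, $k\le n$, cover
$\{|x|<|x_n|-R\}$. Comparing volumes, we get
\begin{equation}\label{e:count}
cn^{1/d}\le|x_n|\le Cn^{1/d},\qquad n\ge1 .
\end{equation}
The function $w(r)=G(r)/G(\phi(r))$ is decreasing, and
$w_n:=w(|x_n|)=G(x_n)/G(r_n)$. By \eqref{e:count} and the integral test,
$\sum_nw_n<\infty$ if and only if $\int_1^\infty r^{d-1}w(r)\,dr<\infty$, which
is \eqref{e:integral}.

Suppose that $\sum_nw_n<\infty$. The radii are at most $\phi(|x_1|)$, so the
collection is locally finite. By Theorem \ref{t:1}(a), $A$ is avoidable.

Suppose that $\sum_nw_n=\infty$. Since $\delta_n\ge\min\{|x_1|,2\epsilon\}$,
the bound \eqref{e:count} gives $a_n\ge c\min\{w_n,1/n\}$. By Cauchy's
condensation test $\sum_k2^kw_{2^k}=\infty$, and hence
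$\sum_k\min\{2^kw_{2^k},1\}=\infty$. The same test, applied to the decreasing
sequence $\min\{w_n,1/n\}$, shows that $\sum_na_n=\infty$. By Theorem \ref{t:3},
$A$ is unavoidable. \qed

\end{document}
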